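\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\bW}{\overline W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Liouville's theorem for exponential sums]{Liouville's Theorem for Zero Sets of Exponential Sums}
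\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demailly proved that a holomorphic function of polynomial growth on the curve $e^x+e^y=1$ is the restriction of a polynomial. We prove the same for every irreducible component of the zero set of a system of exponential sums, in any dimension and codimension. The coefficients are arbitrary. The frequencies are assumed not to be of Liouville type, which is the case for algebraic frequencies and for almost all frequencies. It follows that bounded holomorphic functions on such a component are constant. We also show that all but finitely many components lie in affine hyperplanes. The proofs rest on a vanishing theorem for weighted Dolbeault cohomology, on the uniform Ax--Schanuel theorem, and on point counting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Demailly's theorem}

A bounded holomorphic function on an irreducible affine variety is constant. This fails for closed analytic subsets of $\C^d$, since the unit disc embeds properly in $\C^2$. Rubel asked what happens on the curve $e^x+e^y=1$, and Demailly gave the following answer.

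\begin{theorem}[\cite{Dem79}]\label{demailly}
A holomorphic function of polynomial growth on the curve $e^x+e^y=1$ is the restriction of a polynomial in $x$ and $y$. If it is bounded, then it is constant.
\end{theorem}

Brownian motion on this curve is transient \cite{LM}, so the curve does carry non-constant bounded subharmonic functions. The question we consider is whether Theorem \ref{demailly} is a general property of exponential equations.

\subsection{Exponential sums}

\begin{definition}
An \emph{exponential sum} on $\C^d$ is a finite sum $\sum_\lambda c_\lambda e^{\lambda\cdot z}$ with coefficients $c_\lambda\in\C$ and \emph{frequencies} $\lambda\in\C^d$. An \emph{exponential-sum variety} is the common zero set of finitely many exponential sums.
\end{definition}

Suppose first that the frequencies lie in $\Z^d$. Then the zero set is an abelian covering of an algebraic variety, and the Liouville property is a theorem of Lin \cite{Lin}; see also Lyons and Sullivan \cite{LS}. In general the zero set is only a slice of such a covering by an irrational linear subspace. An example is
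\[
e^x+e^y+e^z=1,\qquad e^{\sqrt2x}+e^{\sqrt3y}+e^{iz}=1 .
\]
The deck transformations do not preserve the slice, so the theory of coverings does not apply. For a single equation, irreducibility of the zero set was studied in \cite{RST,BY}. As far as we know, neither the extension property nor the Liouville property has been established for general systems.

\subsection{Main results}

\begin{definition}
A tuple $\alpha\in\C^l$ is \emph{non-Liouville} if for each $k$ there is $N$ such that $|P(\alpha)|\ge (2h)^{-N}$ whenever $P$ is an integer polynomial of degree at most $k$ and height $h$ with $P(\alpha)\neq0$. A set of frequencies is non-Liouville if all their coordinates lie in $\Q(\alpha)$ for such a tuple.
\end{definition}

Algebraic tuples are non-Liouville by Liouville's inequality. Almost all real tuples and almost all complex tuples are non-Liouville by the Borel--Cantelli lemma.

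\begin{theorem}[Extension]\label{main}
Let $X$ be an irreducible component of an exponential-sum variety with non-Liouville frequencies. Let $L$ be the affine hull of $X$, and let $f$ be holomorphic on the regular locus of $X$.
\begin{enumerate}
\item[\textup{(i)}] If $|f|\le Ce^{C|z|^a}$ with $0<a<1$, then $f$ is the restriction of a unique entire function on $L$ satisfying a bound of the same form.
\item[\textup{(ii)}] If $|f|\le C(1+|z|)^N$, then $f$ is the restriction of a polynomial of degree at most $N$.
\end{enumerate}
\end{theorem}

The coefficients are arbitrary complex numbers. The component may be singular and need not have the expected dimension. The range $a<1$ cannot be enlarged, since for $a=1$ the defining equations contradict uniqueness.

\begin{corollary}[Liouville property]
Every bounded holomorphic function on such a component is constant.
\end{corollary}

The proof also gives an irreducibility statement in every codimension.

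\begin{theorem}[Finiteness]\label{finite}
If an exponential-sum variety in $\C^d$ has non-Liouville frequencies, then all but finitely many of its irreducible components lie in affine hyperplanes.
\end{theorem}

We have not been able to remove the condition on the frequencies. Without it we prove the result for almost all translates.

\begin{theorem}\label{generic}
Let $L\subseteq\C^n$ be any linear subspace and $W\subseteq(\C^\times)^n$ an irreducible subvariety. Assume that $\dim\pi L+\dim\pi W>s$ for every quotient map $\pi$ onto a torus of dimension $s\geq1$. Then for almost all $b\in(\C^\times)^n$, statements \textup{(i)} and \textup{(ii)} hold for every irreducible component of $\{z\in L: e^z\in bW\}$.
\end{theorem}

Here is an outline. We realise $X$ as a component of the set $\{e^z=w\}$ in a product $L\times W$. The Ax--Schanuel theorem gives strict dimension inequalities for all projections of $L\times W$ (Section \ref{sec-adm}). These are exactly what is needed for the cohomology of the Koszul complex of the equations $e^{z_i}=w_i$ to vanish (Section \ref{sec-van}). The function $f$ defines a cocycle of this complex, namely a residue current, and the vanishing theorem turns it into an entire function (Section \ref{sec-proofs}).

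The difficulty is that the residue current is very large where the equations are nearly degenerate. In Section \ref{sec-mult} we show, using a weak Zilber--Pink statement and point counting, that this happens only near a sparse set of hyperplanes.

\subsection*{Notation and conventions}

\begin{itemize}
\item $T_n=(\C^\times)^n$. The Lie algebra of a subtorus $H$ is written $\h\subseteq\C^n$. A quotient map of tori and its differential are denoted by the same letter.
\item We fix $0<a<1$. The ring of entire functions on $L$ bounded by $Ce^{C|z|^a}$ for some $C$ is denoted by $\cG(L)$.
\item $C$ denotes a constant which may change from line to line, and $A\ll B$ means $A\le CB$.
\item ``Definable'' refers to the o-minimal structure $\R_{\mathrm{an},\exp}$.
\item For a polytope $\Delta\subseteq\R^n$ we write $\Delta^\circ$ for its relative interior and $h_\Delta(u)=\max_{y\in\Delta}y\cdot u$ for its support function.
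\end{itemize}

\section{Ax--Schanuel and weak Zilber--Pink}\label{sec-ax}

\begin{theorem}[Ax--Schanuel, \cite{Ax}]\label{ax}
Let $z_1,\dots,z_n$ and $w_1,\dots,w_n\neq0$ lie in a differential field of characteristic zero with constant field $k$, and assume $\partial w_i=w_i\,\partial z_i$ for each of its derivations. If the $z_i$ are $\Q$-linearly independent modulo $k$, then $\td_k k(z,w)\ge n+\operatorname{rk}\operatorname{Jac}(z)$.
\end{theorem}

\begin{theorem}[Uniform Ax--Schanuel, {\cite[Theorem 4.3]{Kir}}]\label{uax}
For an algebraic family $(V_c)$ of subvarieties of $\C^n\times T_n$ there is a finite set of proper subtori with the following property. If $A\subseteq\C^n$ is an irreducible analytic germ, $\{(z,e^z):z\in A\}\subseteq V_c$ and $\dim V_c<n+\dim A$, then $A$ lies in a translate of the Lie algebra of one of these subtori.
\end{theorem}

The next lemma is a standard consequence; compare \cite{Zil,Kir}.

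\begin{lemma}\label{wzp}
For a subvariety $Z\subseteq T_n$ there is a finite set $\mathcal H$ of subtori with the following property. Let $L$ be a linear subspace, let $w\in Z$, and let $A$ be an irreducible germ at $0$ contained in $\{z\in L: we^z\in Z\}$. Then for some $H\in\mathcal H$ we have $A\subseteq\h$ and
\[
\dim A\le \dim(L\cap\h)+\dim_w(Z\cap wH)-\dim H .
\]
\end{lemma}

\begin{proof}
Start with $H=T_n$. Suppose $A\subseteq\h$ and the inequality fails. Apply Theorem \ref{uax} in the torus $H$ to the products of linear subspaces of $\h$ with components of the varieties $w^{-1}Z\cap H$. This puts $A$ in the Lie algebra of a smaller torus, taken from a finite list. The inequality holds for the trivial torus, so the process stops.
\end{proof}

\begin{definition}
Let $s\ge1$, let $L\subseteq\C^s$ be a linear subspace, and let $Z\subseteq T_s$ be locally closed, smooth, affine and irreducible. The pair $(L,Z)$ is \emph{rigid} if $(z,w)\mapsto z-\log w$ is an immersion on $L\times Z$ and
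\begin{equation}\label{rigid}
\dim(L\cap\h)+\dim_w(Z\cap wH)<\dim H
\end{equation}
for all $w\in Z$ and all non-trivial subtori $H$.
\end{definition}

For a rigid pair $L\cap\Z^s=0$. The following proposition is a variant of the structure theorem for anomalous subvarieties in \cite{BMZ}.

\begin{proposition}\label{makerigid}
Let $Z\subseteq T_n$ be irreducible and $L\subseteq\C^n$ linear. If $z-\log w$ has generic rank less than $n$ on $L\times Z$, then there are a quotient map $\pi$ and a dense open subset $Z'$ of $\overline{\pi Z}$ such that $(\pi L,Z')$ is rigid.
\end{proposition}

\begin{proof}
The fibres of $z-\log w$ have dimension greater than $\dim L+\dim Z-n$. Lemma \ref{wzp}, applied at a general point of $Z$, gives a quotient $\pi:T_n\to T_s$ with $\dim\pi L+\dim\pi Z<s$. Choose such a quotient with $s$ minimal, and replace $(L,Z)$ by $(\pi L,\overline{\pi Z})$. Clearly $s\ge1$.

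By minimality, for each non-trivial $H$ the inequality \eqref{rigid} holds at a general point of $Z$. In particular $\h\not\subseteq L$. Shrink $Z$ so that \eqref{rigid} holds everywhere for the finitely many non-trivial $H\in\mathcal H$.

Suppose that \eqref{rigid} fails for some other $H$ and some $w$. Choose a line $\ell\subseteq\h$ not contained in $L$. The analytic subsets $(L+\ell)\cap\h$ and $\log(w^{-1}Z\cap H)$ of $\h$ have dimensions adding up to more than $\dim\h$, so they meet in positive dimension at $0$. Lemma \ref{wzp} for $L+\ell$ then gives a non-trivial member of $\mathcal H$ violating \eqref{rigid} at $w$, a contradiction.

The same lemma now shows that the fibres of $z-\log w$ are discrete. So this map is an immersion after $Z$ is shrunk once more.
\end{proof}

\begin{lemma}\label{noarc}
Let $(L,Z)$ be rigid and let $k\supseteq\C$ be a field. Suppose $w\in Z(k[[\tau]])$ and $\kappa\in k[[\tau]]^s$, where $\kappa$ is algebraic over $k(\tau)$ and $w'/w+\kappa'\in L\otimes k[[\tau]]$. Then $w'=0$.
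\end{lemma}

\begin{proof}
Put $z=\log(w/w(0))$ and suppose $z\ne0$. Let $\h$ be the smallest rational subspace containing $z$. Since $z+\kappa-\kappa(0)$ lies in $L$, we have $\td_kk(z)\le\dim(L\cap\h)+1$. Also $w\in Z\cap w(0)H$. By \eqref{rigid}, which persists over extensions of $\C$, we get $\td_kk(z,w)\le\dim H$. This contradicts Theorem \ref{ax}.
\end{proof}

\section{Admissible pairs}\label{sec-adm}

\subsection{Reduction to admissible pairs}

\begin{definition}
A linear subspace $L\subseteq\C^n$ and an irreducible subvariety $W\subseteq T_n$ form an \emph{admissible pair} if the following hold.
\begin{itemize}
\item[(A1)] $\dim\pi L+\dim\pi W>s$ for every quotient $\pi:T_n\to T_s$ with $s\ge1$.
\item[(A2)] If $\chi\in\Z^n$ and $w^\chi$ is a $k$-th power in $\C(W)$, then $\chi\in k\Z^n$.
\end{itemize}
\end{definition}

\begin{proposition}\label{reduction}
Let $X$ be a positive-dimensional component of an exponential-sum variety whose frequencies are defined over a field $\mathbb F$. The affine hull of $X$ can be identified with a linear subspace $L\subseteq\C^n$, defined over $\mathbb F$, so that $X$ is a component of $\{z\in L:e^z\in W\}$ for an admissible pair $(L,W)$. Moreover $\dim X=\dim L+\dim W-n$, and $e^X$ is Zariski dense in $W$.
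\end{proposition}

\begin{proof}
Consider the group of linear forms generated by the frequencies and the coordinates. Let $L\supseteq X$ be the affine subspace obtained by fixing the values of those forms which are constant on $X$. After a translation $L$ is linear. A basis of the group of restrictions to $L$ embeds $L$ in $\C^n$, and $z_1,\dots,z_n$ are $\Q$-linearly independent modulo constants on $X$. Let $W$ be the Zariski closure of $e^X$. Then $X$ is a component of $\{z\in L:e^z\in W\}$.

Let $\Lambda$ be the group of all $\chi/k\in\Q^n$ such that $w^\chi$ is a $k$-th power in $\C(W)$. It embeds in $\cO(W_{\mathrm{reg}})^\times/\C^\times$, so it is finitely generated. Use a basis of $\Lambda$ as new coordinates, and define $W$ again. This replaces $W$ by a component of its preimage under an isogeny, without changing $\C(W)$. Now (A2) holds.

Theorem \ref{ax} applied to $\pi z$ gives (A1). Applied to $z$, it shows that the Zariski closure of $\{(z,e^z):z\in X\}$ has dimension at least $n+\dim X$. On the other hand $\dim X\ge\dim L+\dim W-n$, since $X$ is a component of an intersection in $\C^n$. So equality holds and the closure is $L\times W$. In particular $L$ is the affine hull of $X$.
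\end{proof}

\subsection{Logarithmic geometry}\label{setup}

Fix an admissible pair and put $m=\dim W$. Choose a smooth dense open subset $W^\circ\subseteq W$ and a smooth projective compactification $\bW$ such that $D=\bW\setminus W^\circ$ is a simple normal crossings divisor. For a component $E$ of $D$, let $v_E\in\Z^n$ be the vector of orders of $w_1,\dots,w_n$ along $E$.

Let $V=L\times W^\circ$. We give $V$ the metric obtained from the Euclidean metric on $L$ and a Hermitian metric on $T\bW(-\log D)$. On $V$ put
\[
\theta_i=e^{z_i}/w_i,\qquad u_i=\log|\theta_i|,\qquad \omega_i=dz_i-dw_i/w_i,\qquad r=1+|z|-\log\|s_D\| ,
\]
where $s_D$ is a section defining $D$ with $\|s_D\|\le1$. The functions $u$ and $r$ are Lipschitz. Let
\[
Y=\{\theta=1\}\subseteq V,\qquad J=|\omega_1\wedge\dots\wedge\omega_n| .
\]
The function $J$ does not depend on $z$ and is continuous on $\bW$. Its zero set is algebraic. The set $Y^*=Y\cap\{J\neq0\}$ is a manifold of dimension $\dim V-n$.

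\begin{lemma}\label{volume}
The volumes of $V\cap\{r\le R\}$ and $Y^*\cap\{r\le R\}$ grow at most polynomially in $R$.
\end{lemma}

\begin{proof}
Use charts of $\bW$ in which $D=\{x_1\cdots x_l=0\}$. The set $\{r\le R\}$ is covered by polynomially many boxes of bounded size in the coordinates $z,\log x_1,\dots,\log x_l,x_{l+1},\dots,x_m$. After translation to the origin, the intersections of $Y^*$ with these boxes belong to one definable family. Hence their volumes are bounded.
\end{proof}

\section{Points where the equations nearly degenerate}\label{sec-mult}

This section is devoted to the following statement.

\begin{theorem}\label{multiplier}
Let $(L,W)$ be admissible, with $L$ defined over $\Q(\alpha)$ for a non-Liouville tuple $\alpha$. Then there is a non-zero $Q\in\cG(L)$, whose zero set is a countable union of affine hyperplanes, such that $|Q|\le Ce^{C|z|^a}J$ on $Y$.
\end{theorem}

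\subsection{Integer points in thin sets}

We need a form of the Pila--Wilkie theorem which remains useful for thin neighbourhoods of transcendental sets. Results of this kind were first proved by Habegger \cite{Hab}.

\begin{lemma}\label{pw}
Given a definable family of subsets of $\R^s$ and $\varepsilon>0$, there is $\nu$ with the following property. Let $R\geq2$ be an integer and let $S\subseteq[-R,R]^s$ belong to the family. Then $S\cap\Z^s$ is a union of at most $\nu R^\varepsilon$ classes, and any two points of a class are joined in $S$ by a chain of at most $R^\nu$ semialgebraic arcs of complexity at most $\nu$.
\end{lemma}

\begin{proof}
We treat the integer points in a semialgebraic cell $A$ of bounded complexity, by induction on $e=\dim A$. The case $e=0$ is trivial. A coordinate projection identifies $A$ with an open subset of $\R^e$. Let $S_A$ be the image of $S\cap A$. Its boundary $B$ has dimension less than $e$.

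We use the parametrisation theorem and the determinant estimate of \cite{PW}; the latter goes back to \cite{BP}. If $k$ is large in terms of $\varepsilon$, they cover $B$ by $O(R^{\varepsilon/2})$ pieces with this property: the square matrix of monomials of degree at most $k$, evaluated at any points of one piece, has determinant of modulus less than $1/2$. For large $N$, moving the points by $R^{-N}$ changes the determinant by less than $1/2$. At integer points the determinant is an integer, so it vanishes. Thus the integer points within $R^{-N}$ of $B$ lie on $O(R^{\varepsilon/2})$ hypersurfaces of degree at most $k$. We apply the induction hypothesis, with $\varepsilon/2$, to the preimages of these hypersurfaces in $A$.

The remaining points lie in $\{x\in S_A:\dist(x,B)\ge R^{-N}\}$, which has boundedly many connected components. Take a grid of mesh $R^{-N}/2e$. The cubes meeting a given component lie in $S_A$, have connected union, and are polynomially many. This gives chains of segments, which we lift to $A$.
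\end{proof}

\subsection{Near solutions of rigid systems}

Let $(L',Z')$ be a rigid pair in dimension $s$, with $L'$ defined over $\Q(\alpha)$. Let $p:\C^s\to\C^s/L'$ be the projection. Since $L'\cap\Z^s=0$ and $\alpha$ is non-Liouville, there is $N_0$ such that
\begin{equation}\label{dioph}
|p(k)|\gg|k|^{-N_0}\qquad\text{for }k\in\Z^s\setminus0 .
\end{equation}
This is the only place where the condition on $\alpha$ is used.

Fix a closed affine embedding of $Z'$, and let $\|w\|$ be $2$ plus the norm of $w$ in this embedding. The differential of $z-\log w$ is algebraic and injective. So the \L ojasiewicz inequality gives the following.

\begin{itemize}
\item[$(*)$] Each $w_0\in Z'$ has a chart of radius $\|w_0\|^{-C}$ in which $p(\log w)$ is bi-Lipschitz onto its image. The Lipschitz constants, and the second derivatives of $\log w$, are at most $\|w_0\|^{C'}$. The constants $C,C'$ do not depend on $w_0$.
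\end{itemize}

Let $S_{R,N}$ be the set of $k\in[-R,R]^s$ for which there are $w\in Z'$ and a value of $\log w$, with imaginary parts in $[-2\pi,2\pi]$, such that
\[
|p(\log w+2\pi ik)|\le(R\|w\|)^{-N}.
\]
These sets form a definable family in the real parameters $R$ and $N$.

\begin{lemma}\label{arcs}
For all $\nu$ and $N_1$ there is $N$ such that, for all $R\ge2$, the map $p$ varies by at most $R^{-N_1}$ on each semialgebraic arc of complexity at most $\nu$ in $S_{R,N}$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $N\to\infty$. All constants below are independent of $N$.

Some real coordinate $\tau$ of $p(k)$ ranges over an interval of length $\gg R^{-N_1}$. By o-minimality, on a subinterval of comparable length we may choose $k(\tau)$ on the arc, together with witnesses $w(\tau)$ and $\log w(\tau)$, continuously and in a fixed definable family. We may take $k$ semialgebraic of bounded complexity with $|k'|\le R^C$.

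Let $w_0$ be the value of $w$ at the midpoint and put $M=R\|w_0\|$. By $(*)$ and continuity, $w(\tau)$ stays in the chart at $w_0$ on an interval $I$ of length $M^{-C}$, once $N$ is large. On $I$, the error $p(\log w+2\pi ik)$ is at most $M^{-N/2}$.

For functions $g$ in a definable family we have $|g^{(j)}|\le C_j|I|^{-j}\sup_I|g|$ outside a subset of $I$ of any prescribed relative measure. This follows by induction on $j$, because the number of intervals of monotonicity is bounded. Choose a point of $I$ at which these bounds hold, for all $j$, for $k$, for the affine coordinates of $w$, and for the error.

Now take an ultraproduct. Let $\mathbb K$ be the field of numbers of size at most $M^C$ for some $C$, modulo those of size at most $M^{-C}$ for all $C$. The Taylor series at the chosen point reduce to $w\in Z'(\mathbb K[[\tau]])$ and $k\in\mathbb K[[\tau]]^s$, and that of the error reduces to $0$. Hence $p(w'/w+2\pi ik')=0$. Each coordinate of $k$ satisfies a polynomial equation in $\tau$ of bounded degree. Normalising its largest coefficient to be $1$, we see that the reduction of $k$ is algebraic over $\mathbb K(\tau)$.

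Lemma \ref{noarc} gives $w'=0$, so $p(k')=0$. But $\tau$ was a coordinate of $p(k)$, a contradiction.
\end{proof}

For $(z,w)\in L'\times Z'$, let $\eta(z,w)$ be the least value of $|z-\log w|$ over all branches of the logarithm.

\begin{proposition}\label{centres}
For each $\varepsilon>0$ there are $N'$ and a set $\mathcal C\subseteq L'$, with $O(R^\varepsilon)$ points of norm at most $R$, such that
\[
\eta(z,w)\le\bigl((2+|z|)\|w\|\bigr)^{-N'}\quad\Longrightarrow\quad \dist(z,\mathcal C)\le\|w\|^{C}\eta(z,w).
\]
\end{proposition}

\begin{proof}
Take $\nu$ from Lemma \ref{pw} for the family $(S_{R,N})$. Then take $N$ from Lemma \ref{arcs}, with $N_1$ much larger than $\nu+N_0$. By \eqref{dioph} each class is a single point, so $S_{R,N}$ contains $O(R^\varepsilon)$ integer points.

Let $\mathcal C$ consist of the points $\zeta$ such that $\eta^2$ has a strict local minimum at some $(\zeta,w)$ with $\eta\le((2+|\zeta|)\|w\|)^{-N_2}$, where $N_2$ is a large multiple of $N$. At such a point $\eta=|\zeta-\log w-2\pi ik|$, with the principal logarithm and an integer vector $k$. If $2+|\zeta|$ is comparable to $R$, then $k\in S_{CR,N}$. By o-minimality, boundedly many strict local minima correspond to each $k$. Summing over dyadic $R$ gives the bound for $\mathcal C$.

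Finally, let $(z,w)$ satisfy the hypothesis with $N'$ much larger than $N_2$. By $(*)$, the function $\eta^2$ is strictly convex on a ball of radius $\|w\|^{-C}$ about $(z,w)$. It attains its minimum there within distance $\|w\|^{C}\eta(z,w)$ of the centre. The first coordinate of this minimum belongs to $\mathcal C$.
\end{proof}

\subsection{Construction of the multiplier}

\begin{proof}[Proof of Theorem \ref{multiplier}]
Let $B=\{J=0\}\subseteq\bW$. Give $\bW$ a smooth metric of diameter at most $1/2$, and put $\dist(q,\emptyset)=1/2$. By the \L ojasiewicz inequality, $J\gg\dist(\cdot,B)^C$. So it is enough to prove the following claim and raise $Q$ to a power.

\smallskip
\noindent\emph{Claim. For each Zariski closed $B'\subseteq B$ there is $Q$ as in the theorem such that $|Q(z)|\le Ce^{C|z|^a}\dist(q,B')$ for $(z,q)\in Y$.}
\smallskip

We use Noetherian induction, starting from $Q=1$ for $B'=\emptyset$.

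\smallskip
\noindent\textbf{Step 1.} Choose a smooth irreducible Zariski open subset $Z\neq\emptyset$ of $B'$ such that each component of $D$ contains $Z$ or is disjoint from it. Let $\pi_0$ be the quotient of $T_n$ by the subtorus generated by the cocharacters $v_E$ with $E\supseteq Z$. Then $\pi_0\circ w$ is a morphism near $Z$.

The vanishing of $J$ at $q\in Z$ says that $L$ and the image of $T_q\bW(-\log D)$ under $dw/w$ do not span $\C^n$. That image contains the vectors $v_E$ just used. Hence $z-\log w$ is not generically a submersion on $\pi_0L\times\overline{\pi_0w(Z)}$. By Proposition \ref{makerigid}, after shrinking $Z$, there is a further quotient $\pi$ such that $\pi w(Z)\subseteq Z'$ with $(\pi L,Z')$ rigid. By (A1) we have $\pi L\ne0$.

Take $\mathcal C$ from Proposition \ref{centres} with $\varepsilon<a$, and put
\[
Q_Z(z)=\prod_{\zeta\in\mathcal C}\Bigl(1-\frac{\langle\pi z,\zeta\rangle}{|\zeta|^2}\Bigr).
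\]
If $0\in\mathcal C$, the corresponding factor is any non-zero linear form in $\pi z$. The product converges, $Q_Z\in\cG(L)$, and $|Q_Z(z)|\le Ce^{C|z|^a}\dist(\pi z,\mathcal C)$.

\smallskip
\noindent\textbf{Step 2.} Let $Q''$ be the function given by the induction hypothesis for $B''=B'\setminus Z$. We show that $Q=(Q'')^NQ_Z$ works for large $N$. Let $(z,q)\in Y$, and write $d_1=\dist(q,B')$ and $d_2=\dist(q,B'')$.

If $d_1\ge(d_2/(2+|z|))^N$, then the factor $(Q'')^N$ gives the required bound.

Otherwise a point $q_1$ of $B'$ nearest to $q$ lies in $Z$, at distance at least $d_2/2$ from $B''$. By the \L ojasiewicz inequality, $w_1=\pi w(q_1)$ satisfies $\|w_1\|\le d_2^{-C}$. Likewise $\pi\circ w$ is regular on a ball of radius $d_2^{C}$ about $q_1$, with logarithmic derivative at most $d_2^{-C}$. Since $\pi w(q)=e^{\pi z}$, we get $\eta(\pi z,w_1)\le d_2^{-C}d_1$. For large $N$, Proposition \ref{centres} applies and gives $\dist(\pi z,\mathcal C)\le d_2^{-C}d_1$. The factor $(Q'')^N$ absorbs $d_2^{-C}$. This proves the claim.
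\end{proof}

\section{A vanishing theorem}\label{sec-van}

In this section $(L,W)$ is any admissible pair.

\begin{definition}
Let $\Delta\subseteq\R^n$ be a rational polytope. We denote by $A_\Delta^j$ the space of $(0,j)$-currents $\beta$ on $V$ such that $\beta$ and $\db\beta$ have measure coefficients and, for some $C$,
\[
\int_V e^{h_\Delta(u)-Cr^a}\bigl(d|\beta|+d|\db\beta|\bigr)<\infty .
\]
The complex $\cE_\Delta^\bullet$ is defined in the same way on $L$, with the weight $e^{h_\Delta(\re z)-C|z|^a}$. Each of its terms is an increasing union of Banach spaces.
\end{definition}

\begin{theorem}\label{vanishing}
If $\Delta^\circ\cap\Z^n=\emptyset$, then $H^j(A_\Delta^\bullet)=0$ for $j\le\dim\Delta$. Moreover $H^0(A^\bullet_{\{0\}})=\cG(L)$.
\end{theorem}

We subdivide $\Delta$ along the hyperplanes $\{y\cdot v_E=k\}$, where $k\in\Z$ and $v_E\ne0$. We call these \emph{walls}. The same hyperplanes appear in Bondal's work on toric varieties \cite{Bon}, and Lemma \ref{kv} below is a generic vanishing statement in the sense of \cite{GL}.

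\subsection{Separation of variables}

Say that $\Delta$ is \emph{uncut} if every wall meeting $\Delta^\circ$ contains $\Delta$. In that case $m_E=\lceil y\cdot v_E\rceil$ is independent of $y\in\Delta^\circ$, and we put $M=\sum_Em_EE$.

\begin{lemma}\label{kunneth}
If $\Delta$ is uncut, there is a spectral sequence
\[
H^p(\cE_\Delta^\bullet)\otimes H^q(\bW,\cO(-M))\Longrightarrow H^{p+q}(A_\Delta^\bullet).
\]
\end{lemma}

\begin{proof}
Imposing the growth condition locally over $\bW$ gives a complex $\mathcal A^\bullet$ of fine sheaves on $\bW$ with global sections $A^\bullet_\Delta$. Let $\mathcal F^p$ be the sheaf of holomorphic sections of $\cO(-M)$ with values, locally, in one of the Banach spaces making up $\cE^p_\Delta$. Then
\[
H^q(\bW,\mathcal F^p)=H^q(\bW,\cO(-M))\otimes\cE^p_\Delta .
\]
This is the K\"unneth formula for Banach-valued sections (see \cite{Bun}), and it passes to increasing unions because $\bW$ is compact. It remains to show that $\mathcal F^\bullet$ is a quasi-isomorphic subcomplex of $\mathcal A^\bullet$.

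Work in a unit polydisc in which $D=\{x_1\cdots x_l=0\}$, and put $t_i=\log|x_i|\leq 0$. There $r$ is comparable to $1+|z|+\sum_{i\le l}|t_i|$. Divide all currents by $\prod x_i^{m_i}$. Up to a bounded term, this replaces $h_\Delta(u)$ by
\[
\psi=\max_{y\in\Delta}\Bigl(y\cdot\re z+\sum_{i\le l}(m_i-y\cdot v_i)\,t_i\Bigr).
\]
The slopes $m_i-y\cdot v_i$ lie in $[0,1]$, and they are less than $1$ on $\Delta^\circ$. In particular $\psi\le h_\Delta(\re z)$, so $\mathcal F^\bullet\subseteq\mathcal A^\bullet$.

Fix $i\le l$, write $x=x_i$, and regard the other variables as parameters. We claim that for each $C$ there is $C'$ such that, uniformly in the parameters,
\begin{equation}\label{schur}
\int_{|x|<1}\frac{|\xi|}{|x-\xi|}\,e^{\psi(x)-C'r(x)^a}\,\frac{dA(x)}{|x|^2}\ll e^{\psi(\xi)-Cr(\xi)^a}.
\end{equation}
For $|x|\le2|\xi|$ we have $\psi(x)\le\psi(\xi)+1$ and $r(\xi)\ll r(x)$, which suffices. For $|x|>2|\xi|$ put $\sigma=\log|x/\xi|$. Comparing with a fixed point of $\Delta^\circ$, we find $c,C_0>0$ with
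\[
\psi(x)-\psi(\xi)\le\min\bigl(\sigma,\ (1-c)\sigma+C_0r(x)\bigr).
\]
The kernel is $O(e^{-\sigma})$ in this region. If $\sigma\le2C_0r(x)/c$, then $r(\xi)\ll r(x)$ and we use the first bound. Otherwise $r(\xi)\ll\sigma$, and the second bound gives a factor $e^{-c\sigma/2}$, which suffices since $a<1$. This proves \eqref{schur}.

Locally in the parameters, $e^{\psi-Cr^a}\gg|x|$. Hence a section $\beta$ of $\mathcal A^\bullet$ and its differential extend by zero across $x=0$. The extension commutes with $\db$, because the error caused by a cutoff at $|x|=\epsilon$ is bounded by the weighted mass of $\beta$ on $\{|x|<2\epsilon\}$.

Let $S$ be contraction with $\partial/\partial\bar x$ followed by convolution with $1/\pi x$. Let $\chi(x)$ be a cutoff function equal to $1$ near $0$. Near $x=0$ we have
\[
\beta=\db S(\chi\beta)+S(\chi\db\beta)+\Pi_i\beta,\qquad \Pi_i\beta=S(\db\chi\wedge\beta).
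\]
By \eqref{schur} these operators preserve the growth condition, so $\Pi_i$ is homotopic to the identity on the stalk. The same holds for $i>l$, where no weight is involved.

The composite $\Pi_1\cdots\Pi_m$ integrates $\beta$ against a kernel which is holomorphic in $(x_1,\dots,x_m)$ and is supported, in the variable of integration, away from $D$. It therefore takes values in $\mathcal F^\bullet$. By Cauchy's formula it is the identity on $\mathcal F^\bullet$. So the inclusion is a homotopy equivalence on stalks.
\end{proof}

\subsection{The two factors}

Let $\rho\subseteq\R^n$ be the linear subspace parallel to $\Delta$. Let $\pi:T_n\to T_s$, where $s=\dim\Delta$, be given by a basis $\chi_1,\dots,\chi_s$ of $\rho\cap\Z^n$.

\begin{lemma}\label{kv}
If $\Delta$ is uncut, then $H^q(\bW,\cO(-M))=0$ for $q<\dim\pi W$.
\end{lemma}

\begin{proof}
We use Kawamata--Viehweg vanishing in the following form \cite[\S5]{EV}. On a smooth projective $m$-fold, let $M_1$ be a divisor numerically equivalent to $B+B_0$. Suppose that $B$ is a semiample $\Q$-divisor of Iitaka dimension $k$, and that $B_0$ has simple normal crossings and coefficients in $[0,1)$. Then $H^i(K+M_1)=0$ for $i>m-k$.

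Choose a resolution $\mu:W_1\to\bW$, an isomorphism over $W^\circ$ with simple normal crossings boundary, on which each $w^{\chi_j}$ is a morphism to $\mathbb P^1$. The sum $B$ of their polar divisors is semiample, of Iitaka dimension $\dim\pi W$. If $E$ is a component of $B$, then $y\cdot v_E$ is not constant on $\Delta$. So we can choose a rational $y\in\Delta^\circ$ with $y\cdot v_E\notin\Z$ for all these $E$.

The $\Q$-divisor $\Gamma=\sum_jy_j\operatorname{div}w_j$ on $\bW$ is numerically trivial, and $M=\lceil\Gamma\rceil$. Put $M_1=\lceil\mu^*\Gamma\rceil$. The coefficients of $M_1-\mu^*\Gamma$ lie in $[0,1)$ and are positive along $B$. Applying the theorem with a small multiple of $B$, we get $H^i(K_{W_1}+M_1)=0$ for $i>m-\dim\pi W$.

Since $\Gamma$ has simple normal crossings, $R\mu_*\cO(K_{W_1}+M_1)=\cO(K_{\bW}+M)$ by local vanishing \cite[\S\S9.2, 9.4]{Laz}. Serre duality finishes the proof.
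\end{proof}

\begin{lemma}\label{flat}
$H^p(\cE_\Delta^\bullet)=0$ for $p<\dim\pi L$.
\end{lemma}

\begin{proof}
Multiplying by an exponential, we may assume $0\in\Delta^\circ$. Put $d'=\dim\pi L$. Choose coordinates $(z',z'')$ on $L$ such that $z'_j=y_j\cdot z$ for $j\le d'$, with small vectors $y_j\in\rho$. Then $h=h_\Delta(\re z)$ depends only on $z'$, and $\sum_j|\re z_j'|\le h$.

Let $\beta\in\cE^p_\Delta$ be closed. Convolution with a truncated Bochner--Martinelli kernel shows that $\beta$ is cohomologous to a smooth form. So we may assume $|\beta|\ll e^{-h+C_0|z|^a}$. Put $C_1=C_0+2$.

\smallskip
\noindent\textbf{Step 1.} We construct a plurisubharmonic weight. For large $A$ let
\[
g(\zeta)=|\re\zeta|-\frac{\re\,(A+|\re\zeta|+i\im\zeta)^a}{\cos(\pi a/2)} .
\]
This function is Lipschitz and harmonic off the imaginary axis, and it increases away from that axis. Hence it is subharmonic. It satisfies $-C(1+|\zeta|)^a\le g\le|\re\zeta|-|\zeta|^a$.

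For $0<t\le1$ define $\lambda$ by $\lambda^{a-1}t^a=C_1$, and put $g_t(\zeta)=\lambda^{-1}g(\lambda t\zeta)$. Then
\[
-C\bigl(|\zeta|^a+t^{-a/(1-a)}\bigr)\le g_t(\zeta)\le t|\re\zeta|-C_1|\zeta|^a .
\]
The function $\varphi_0=\sup_t\bigl((1-t)h+\sum_jg_t(z_j')\bigr)$ is Lipschitz and plurisubharmonic. Taking $t=(1+|z'|)^{a-1}$ for the lower bound, we get
\[
h-C(1+|z'|)^a\le\varphi_0\le h-C_1|z'|^a .
\]
Let $\varphi'$ be a mollification of $\varphi_0$ plus $(1+|z'|^2)^{a/2}$, and let $\varphi''=C_1(1+|z''|^2)^{a/2}$.

\smallskip
\noindent\textbf{Step 2.} The K\"ahler metric
\[
i\partial\db\varphi'+2(\dim L)\,i\partial\db\varphi''
\]
is complete, and it is comparable to the Euclidean metric up to polynomial factors. The form $\beta$ is square integrable for this metric and the weight $e^{2(\varphi'-\varphi'')}$.

The curvature of this weight has $d'$ eigenvalues equal to $-2$, and the others equal $1/\dim L$. On $(0,p)$-forms the curvature term in the Bochner--Kodaira inequality is therefore at least $2(d'-p)-1\ge1$. By the $L^2$ existence theorem on complete K\"ahler manifolds \cite[Chapter VIII, \S4]{Dem}, the form $\beta$ has a square integrable primitive, or is zero if $p=0$. The lower bound for $\varphi_0$ shows that the primitive belongs to $\cE^{p-1}_\Delta$.
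\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}

For $\Delta=\{0\}$ we have $M=0$, and Lemma \ref{kunneth} gives $H^0=\cG(L)$.

Now let $\Delta^\circ\cap\Z^n=\emptyset$, and suppose first that $\Delta$ is uncut. If $\dim\Delta\ge1$, the three lemmas show that the cohomology vanishes in degrees below $\dim\pi L+\dim\pi W$. This number exceeds $\dim\Delta$ by (A1).

If $\Delta=\{y\}$, choose $k\geq1$ with $ky\in\Z^n$. For a non-zero section $g$ of $\cO(-M)$, the function $g^k/w^{ky}$ would be regular on $\bW$, hence constant. This contradicts (A2), so $H^0=0$.

In general we use induction on the number of walls which meet $\Delta^\circ$ without containing it. Such a wall cuts $\Delta$ into $\Delta_1$ and $\Delta_2$, with a common facet $\Delta_0$. The relative interiors of all three lie in $\Delta^\circ$, and
\[
h_\Delta=\max(h_{\Delta_1},h_{\Delta_2}),\qquad h_{\Delta_0}=\min(h_{\Delta_1},h_{\Delta_2}).
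\]
Hence the sequence
\[
0\to A^\bullet_\Delta\to A^\bullet_{\Delta_1}\oplus A^\bullet_{\Delta_2}\to A^\bullet_{\Delta_0}\to0
\]
is exact. For surjectivity, use a smooth partition of unity in $u$, with bounded gradient, subordinate to the sets $\{h_{\Delta_1}<h_{\Delta_2}+1\}$ and $\{h_{\Delta_2}<h_{\Delta_1}+1\}$. As $\dim\Delta_0=\dim\Delta-1$, the long exact sequence completes the induction.\qed

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Residue currents}

The projection to $L$ identifies $Y$ with $\{z\in L:e^z\in W^\circ\}$. For a component $X$ of $\{z\in L:e^z\in W\}$ we write $X^*=X\cap Y^*$.

\begin{proposition}\label{extension}
Let $(L,W)$ be admissible and $X^*\ne\emptyset$. Suppose that $Q\in\cG(L)$ does not vanish identically on $X$, that $Q/J$ is bounded on $X^*$ locally in $V$, and that $\int_{X^*}|Q|J^{-1}e^{-Cr^a}<\infty$ for some $C$. Then statements \textup{(i)} and \textup{(ii)} of Theorem \ref{main} hold for $X$ and $L$. Moreover, some element of $\cG(L)$ equals $Q$ on $X^*$ and vanishes on $Y^*\setminus X^*$.
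\end{proposition}

\begin{proof}
\textbf{Step 1.} For $I\subseteq\{1,\dots,n\}$ let $\Delta_I=[0,1]^I\subseteq\R^n$. Multiplication by $\theta_i-1$ maps $A^\bullet_{\Delta_I}$ to $A^\bullet_{\Delta_{I\setminus i}}$. We obtain a Koszul double complex, with $A^j_{\Delta_I}$ in total degree $j-|I|$. Its total complex $\mathcal K$ is a complex of $\cG(L)$-modules. By Theorem \ref{vanishing}, the terms with $I\ne\emptyset$ have cohomology only in positive total degree. Therefore
\begin{equation}\label{h0}
H^0(\mathcal K)=\cG(L).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Let $f$ be as in (i). A test form $\phi$ of bidegree $(\dim V,\dim X)$ can be written locally along $X^*$ as $\omega_1\wedge\dots\wedge\omega_n\wedge\phi'$. The restriction of $\phi'$ to $X^*$ is well defined and has norm $\ll|\phi|/J$. Put
\[
R_f(\phi)=\int_{X^*}Qf\phi' .
\]
This is a $(0,n)$-current with measure coefficients, and it is annihilated by each $\theta_i-1$. It is $\db$-closed by Stokes' theorem. Indeed, the proper analytic subset $\{J=0\}$ contributes nothing, because $Qf/J$ is locally bounded. By the integrability hypothesis, $R_f$ lies in $A^n_{[0,1]^n}$. So it is a cocycle of degree $0$ in $\mathcal K$.

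Near a point of $Y^*$, the Koszul complex of all currents is a resolution of $\cO_Y$. Near a point of $X^*$, the current $R_f$ is a fixed non-zero multiple of $Qf\bigwedge_i\db\frac1{\theta_i-1}$. Its local class is therefore $cQf$, for a constant $c\ne0$ which depends only on the dimensions. Near the other points of $Y^*$ it is zero.

Let $\Phi(f)\in\cG(L)$ correspond to $c^{-1}R_f$ under \eqref{h0}. Then $\Phi(f)=Qf$ on $X^*$ and $\Phi(f)=0$ on $Y^*\setminus X^*$. The case $f=1$ is the last assertion.

\smallskip
\noindent\textbf{Step 3.} If $G\in\cG(L)$ vanishes on $X$, then $GR_1=0$, so $G\Phi(1)=0$ by \eqref{h0}. As $\Phi(1)\neq0$, we get $G=0$. This proves uniqueness.

Uniqueness gives $\Phi(f)^j=Q^{j-1}\Phi(f^j)$ on $L$ for all $j$. Comparing divisors and letting $j\to\infty$, we see that $F=\Phi(f)/Q$ is entire. The means of $\log^+|\Phi(f)|$ and $\log^+|1/Q|$ over spheres of radius $R$ are $O(R^a)$, so $F\in\cG(L)$. This proves (i).

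\smallskip
\noindent\textbf{Step 4.} Consider the Banach space of functions $f$ with norm $\|f\|=\sup|f|e^{-|z|^a}$. By (i), Baire's theorem and the open mapping theorem, there is $C$ such that the extension satisfies $|F|\le C\|f\|e^{C|z|^a}$ for all such $f$.

Suppose $|f|\ll(1+|z|)^N$. Then $\|f^j\|^{1/j}\ll j^{N/a}$. Applying the bound to $f^j$ gives
\[
|F(z)|\ll j^{N/a}e^{C|z|^a/j}.
\]
With $j=\lceil1+|z|^a\rceil$ this becomes $|F(z)|\ll(1+|z|)^N$, which proves (ii).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\dim X>0$ and apply Proposition \ref{reduction}. At a general point of $X$, the fibre of $\theta$ has dimension $\dim V-n$. So $\theta$ has generic rank $n$, and $J$ is not identically zero. Since $e^X$ is Zariski dense in $W$, we have $X^*\ne\emptyset$.

The function $Q$ of Theorem \ref{multiplier} does not vanish identically on $X$, because $X$ lies in no hyperplane of $L$. By Lemma \ref{volume}, it satisfies the hypotheses of Proposition \ref{extension}.
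\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Follow the proof of Proposition \ref{reduction} for the components $X$ whose affine hull is $L=\C^d$. The initial embedding $L\subseteq\C^n$ is the same for all of them, and the given variety is $\{z\in L:e^z\in W_0\}$ for an algebraic set $W_0$.

The Zariski closure of $e^X$ has dimension $n-d+\dim X$. No component of $W_0$ containing it has larger dimension, as $X$ is a component of the intersection. So this closure is a component of $W_0$. It determines the group $\Lambda$, and the final variety $W$ is a component of its preimage under the corresponding isogeny. Thus only finitely many admissible pairs $(L,W)$ occur.

Suppose two distinct components $X_1$ and $X_2$ give the same pair. Proposition \ref{extension} provides a non-zero element of $\cG(L)$ which vanishes on $Y^*\setminus X_1^*$, and hence on $X_2$. This contradicts uniqueness for $X_2$.
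\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Passing to the components of the preimage of $W$ under an isogeny, we may assume that $(L,W)$ is admissible. Replacing $W$ by $bW$ changes neither the metric nor $J$, and replaces $Y$ by $Y_b=\{\theta=b\}$.

Apply Sard's theorem on $V$ and on the products of $L$ with smooth strata of $W\setminus W^\circ$. For almost all $b$ we find that $J\ne0$ on $Y_b$. We also find that every component of $\{z\in L:e^z\in bW\}$ meets $Y_b$, since it has dimension at least $\dim V-n$.

For a compact set $U\subseteq T_n$, the coarea formula and Lemma \ref{volume} give
\[
\int_U\Bigl(\int_{Y_b}J^{-1}e^{-r^a}\Bigr)db\ll\int_VJe^{-r^a}<\infty .
\]
So, for almost all $b$, the inner integral is finite for all rational $a\in(0,1)$, and hence for all $a\in(0,1)$. Proposition \ref{extension} now applies with $Q=1$.
\end{proof}

\end{document}
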